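\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newenvironment{proof}[1][Proof]{\par\addvspace{0.3cm}\noindent{\it #1.}\ }%
{\nopagebreak\mbox{} $\blacksquare$\par\addvspace{0.3cm}}

\def\vp{\varphi}
\def\ov{\overline}
\def\wh{\widehat}
\def\BC{{\mathbb C}}
\def\BR{{\mathbb R}}
\def\clm{{\mathcal M}}
\def\clb{{\mathcal B}}

\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Rk}[Tm]{Remark}
\newtheorem{Ee}[Tm]{Example}
\newtheorem{Dn}[Tm]{Definition}
\numberwithin{equation}{section}

\title{Weyl functions and an elementary proof of the Borg-Marchenko
type theorem for the system auxiliary to the nonlinear optics equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of A.~Sakhnovich's Borg-Marchenko type theorem
for the system auxiliary to the $N$-wave equation. Both of its
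assertions, existence of the potentials and their local coincidence,
are derived from textbook analysis. The potential is constructed from
a transport equation, which is globally solvable by an energy
inequality. Local uniqueness follows from Liouville's theorem. It is
obtained on a longer interval than before, and the length of this
interval is shown to be optimal.
\end{abstract}

\section{Introduction}\label{intro}

The nonlinear optics ($N$-wave) equation
\[
[D,\varrho_t]-[\breve D,\varrho_x]=\big[[D,\varrho],[\breve D,\varrho]\big],
\qquad [D,\varrho]:=D\varrho-\varrho D,
\]
with real diagonal $D$, $\breve D$ and an unknown Hermitian
$m\times m$ matrix function $\varrho$, models the resonant interaction
of waves. Its integration rests on the inverse problem for the linear
system
\begin{equation}\label{sys}
Y_x(x,z)=\big(izD-\zeta(x)\big)Y(x,z),\qquad x\geq 0,
\end{equation}
in which $\zeta=[D,\varrho]$. Throughout the paper $m\geq 2$,
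\begin{equation}\label{D}
D={\mathrm{diag}}\{d_1,\ldots,d_m\},\qquad d_1>d_2>\ldots>d_m>0,
\end{equation}
and a {\it potential} is a measurable $m\times m$ matrix function
$\zeta$, bounded on each finite interval, such that
\begin{equation}\label{pot}
\zeta(x)^*=-\zeta(x),\qquad \zeta_{kk}(x)=0\quad(1\leq k\leq m).
\end{equation}
For the scattering theory of (\ref{sys}) we refer to R.~Beals and
R.R.~Coifman \cite{BC}, and for its Weyl theory to
\cite{Sa00,Sa08,SSR,Yu}.

Local Borg-Marchenko theorems go back to B.~Simon \cite{Si} and to
F.~Gesztesy and B.~Simon \cite{GSi}. The version for system
(\ref{sys}) is due to A.~Sakhnovich \cite[Theorem 3.2]{Sa08}. It states
that two analytic matrix functions with suitable asymptotics are Weyl
functions, and that the corresponding potentials agree on an initial
interval if the functions are exponentially close along a ray. The
proof depends on the solution of the inverse problem from \cite{Sa00}
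(see also \cite[Ch.~4]{SSR}). There one builds a family of structured
integral operators, derives their positivity from an operator identity,
factors their inverses into triangular operators, and represents the
fundamental solution through a transfer matrix function. We know of no
other proof of the full theorem.

Here the theorem, including its existence part, is proved without any
of these constructions. For existence we solve the equation
\begin{equation}\label{pde}
A_x=[D,A_t]-\zeta(x)A\quad(t>0),\qquad \zeta(x)=[D,A(x,0)],
\end{equation}
with $A(x,0)$ Hermitian, by successive approximations. (From now on $t$
is the variable dual to $z$.) The Laplace transform turns (\ref{pde})
into the equation for the Weyl functions of the shifted systems, which
appears in \cite[Section 5]{Sa08}. The essential point is to exclude
blow-up. If the $k$-th column of $A$ is given the weight $d_1-d_k$,
then the nonlinear term does not change the energy of $A$, and the
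energy leaves through $t=0$ at the rate $\frac12\|\zeta(x)\|^2$. This
bounds $\zeta$ in $L^2$ on finite intervals. Uniqueness is proved
separately and uses no recovery procedure.

The general ideas have well-known sources. Equation (\ref{pde}) is an
analogue of Simon's $A$-equation \cite{Si}. A version of that equation
for self-adjoint Dirac systems, with a convolution nonlinearity, was
solved by Gesztesy and Sakhnovich \cite{GSa} under a positivity
condition on the structured operators. Continuing a local
reconstruction by an energy estimate is the layer stripping method for
the wave and Helmholtz equations; see W.W.~Symes \cite{Sy} and
J.~Sylvester, D.~Winebrenner and F.~Gylys-Colwell \cite{SWG}. The
Hermitian extension of $A$ to $t<0$ is modelled on M.G.~Krein's
accelerants. The uniqueness argument adapts C.~Bennewitz's proof
\cite{Be} for the Schr\"odinger operator, and the quotient of
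fundamental solutions used in it is familiar from the method of
spectral mappings (see V.A.~Yurko \cite{Yu}). What is added here is the
form (\ref{pde}) of the equation with its weighted energy, and the
sharp interval of uniqueness.

Section \ref{prel} collects the definitions and the classical facts
that we use. Existence (Theorem \ref{TmEx}) and the Borg-Marchenko type
result (Theorem \ref{BM}) are proved in Section \ref{Borg}. Two routine
verifications, Lemma \ref{La} and the continuity of the potential, are
carried out in Appendices \ref{Ap1} and \ref{Ap2}.

We write $I_m$ for the identity matrix, use the matrix norm
$\|X\|=({\mathrm{Tr}}\,X^*X)^{1/2}$, and put
\[
\tau_{jk}=d_j-d_k,\qquad \tau=d_1-d_m=\max_{j,k}|\tau_{jk}|.
\]

\section{Preliminaries}\label{prel}

Let $w(x,z)$ be the $m\times m$ solution of (\ref{sys}) with
$w(0,z)=I_m$. It is entire in $z$, and by (\ref{pot})
\[
\big(w(x,\mu)^*w(x,z)\big)_x=i(z-\ov\mu)\,w(x,\mu)^*Dw(x,z).
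\]
The choices $\mu=\ov z$ and $\mu=z$, and Liouville's formula for the
determinant, give
\begin{equation}\label{w}
\begin{gathered}
w(x,\ov z)^*w(x,z)=I_m,\qquad \|w(x,z)\|\leq\sqrt m\,e^{d_1x|\Im z|},\\
\det w(x,z)=e^{ixz\,{\mathrm{Tr}}\,D}.
\end{gathered}
\end{equation}

\begin{Dn}[\cite{Sa08}]\label{Weyl}
Let $\vp$ be an $m\times m$ matrix function, analytic for $\Im z<-M$
with some $M>0$, and put
\begin{equation}\label{M}
\clm(x,z)=w(x,z)\vp(z)e^{-ixzD}.
\end{equation}
We call $\vp$ a Weyl function of system (\ref{sys}) if, for every
finite $L$, the function $\clm$ is bounded on the set $0\leq x\leq L$,
$\Im z<-M$.
\end{Dn}

The asymptotic conditions imposed in \cite{Sa08} are
\begin{equation}\label{as1}
\sup_{\Im z<-M}\big\|z\big(\vp(z)-I_m\big)\big\|<\infty
\end{equation}
and, with some constant matrix $\alpha$,
\begin{equation}\label{as2}
\int_{-\infty}^{\infty}\big\|z\big(\vp(z)-I_m-\alpha/z\big)\big\|^2d\lambda<\infty
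\qquad(z=\lambda-i\eta,\quad \eta>M).
\end{equation}
It is also assumed there that $\det\vp(z)\neq0$. We need this only for
large $|z|$, where it follows from (\ref{as1}).

Two classical theorems will be applied entrywise.

{\it Paley-Wiener theorem} \cite[Theorem V]{PW}. Let $\psi$ be analytic
for $\Im z\leq-\eta$, with uniformly bounded $L^2$ norms on the
horizontal lines of this half-plane. Then
$\psi(z)=\int_0^\infty e^{-izt}b(t)dt$ for $\Im z<-\eta$, where
$e^{-\eta t}b(t)$ is the inverse Fourier transform of
$\lambda\mapsto\psi(\lambda-i\eta)$.

{\it Phragm\'en-Lindel\"of theorem} \cite[\S5.61]{Ti}. If an entire
function of exponential type is bounded on the sides of an angle of
opening less than $\pi$, then it is bounded in that angle.

The next lemma is integration by parts for the equation
$u_x=\delta u_t+g$, written along its characteristics. It follows from
Fubini's theorem (see Appendix \ref{Ap1}).

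\begin{La}\label{La}
Let $\delta\in\BR$, $\gamma>0$, and let $u$, $g$ be scalar Borel
functions on $[0,L]\times\BR$, bounded in modulus by $Ce^{\gamma|t|}$.
Assume that for all $x$ and $s$
\begin{equation}\label{char}
u(x,s-\delta x)=u(0,s)+\int_0^xg(y,s-\delta y)dy.
\end{equation}
Fix $p$ with $\Re p>\gamma$, put
$\wh u(x)=\int_0^\infty e^{-pt}u(x,t)dt$, and define $\wh g$ in the
same way. Then $\wh u$ is absolutely continuous, and almost everywhere
\begin{equation}\label{lap}
\wh u\,'(x)=\delta p\,\wh u(x)-\delta\,u(x,0)+\wh g(x).
\end{equation}
\end{La}

\section{Existence of the potential and Borg-Marchenko type
theorem}\label{Borg}

We begin with existence.

\begin{Tm}\label{TmEx}
Let $\vp$ be analytic for $\Im z<-M$ and satisfy (\ref{as1}) and
(\ref{as2}). Then $\vp$ is a Weyl function of a system (\ref{sys})
whose potential is continuous on $(0,\infty)$.
\end{Tm}

\begin{proof}
{\bf Step 1: the initial data.} Fix $\eta>M$ and put
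$\psi(z)=\vp(z)-I_m-\alpha/z$. By (\ref{as1}) we have $\psi(z)=O(1/z)$,
so the Paley-Wiener theorem applies. By (\ref{as2}) and the
Cauchy-Schwarz inequality, $\psi$ is integrable on the line
$\Im z=-\eta$. Hence $e^{-\eta t}b(t)$ is bounded and continuous. With
$a(t)=i\alpha+b(t)$ for $t>0$ we obtain
\begin{equation}\label{a}
\vp(z)=I_m+\int_0^\infty e^{-izt}a(t)dt\quad(\Im z<-\eta),
\qquad \|a(t)\|\leq Ce^{\eta t}.
\end{equation}
Extend $a$ to $\BR$ by $a(0)=0$ and $a(-t)=a(t)^*$.

{\bf Step 2: the local solution.} Let $\clb$ be the real Banach space
of everywhere defined Borel $m\times m$ matrix functions $f$ on $\BR$
such that
\[
f(-t)=f(t)^*,\qquad
\|f\|_\clb:=\max_{j,k}\,\sup_{t\in\BR}\,e^{-\eta|t|}|f_{jk}(t)|<\infty.
\]
Thus $a\in\clb$. For $f\in\clb$ the matrix $f(0)$ is Hermitian, so
$\zeta_f:=[D,f(0)]$ is skew-Hermitian with zero diagonal. Put
\[
(T_xf)_{jk}(t)=f_{jk}(t+\tau_{jk}x),\qquad
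F(f)(t)=\begin{cases}-\zeta_ff(t),&t>0,\\ 0,&t=0,\\ f(t)\zeta_f,&t<0.\end{cases}
\]
Both maps preserve the symmetry $f(-t)=f(t)^*$, because
$\tau_{kj}=-\tau_{jk}$ and $\zeta_f^*=-\zeta_f$. Moreover,
$T_{x+y}=T_xT_y$, and for $x\geq0$
\begin{equation}\label{TF}
\|T_xf\|_\clb\leq e^{\eta\tau x}\|f\|_\clb,\qquad
\|F(f)\|_\clb\leq m\|\zeta_f\|\,\|f\|_\clb.
\end{equation}
The map $F$ comes from a bounded bilinear map on $\clb$, so it is
Lipschitz on bounded sets. We consider (\ref{pde}) in the integral form
\begin{equation}\label{int}
A(x)=T_xa+\int_0^xT_{x-y}F\big(A(y)\big)dy.
\end{equation}
Here $A(x,t)$ is a Borel function, $A(x)=A(x,\cdot)\in\clb$, the norm
$\|A(x)\|_\clb$ is locally bounded, and the integral is taken for each
$t$ separately.

Let $\|a\|_\clb\leq R$. If $h=h(R)\in(0,1]$ is small enough, the
right-hand side of (\ref{int}) is a contraction of the ball
$\sup_{0\leq x\leq h}\|A(x)\|_\clb\leq2e^{\eta\tau}R$ into itself.
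This gives a solution on $[0,h]$. Since $T_{x+y}=T_xT_y$, we can extend
it by repeating the construction with $A(h)$ in place of $a$, and so
on. We arrive at a solution on an interval $[0,X)$, where either
$X=\infty$ or $\|A(x)\|_\clb$ is unbounded on $[0,X)$. The function
\begin{equation}\label{zeta}
\zeta(x):=[D,A(x,0)]
\end{equation}
is Borel, is locally bounded on $[0,X)$, and satisfies (\ref{pot}).

{\bf Step 3: the energy inequality.} Entrywise, (\ref{int}) says that
(\ref{char}) holds for
\begin{equation}\label{ug}
u=A_{jk},\qquad g=F(A)_{jk},\qquad \delta=\tau_{jk}.
\end{equation}
By the product rule, (\ref{char}) then holds also for $u=|A_{jk}|^2$
and $g=g_{jk}:=2\Re\big(\ov{A_{jk}}\,F(A)_{jk}\big)$, with the same
$\delta$. As $\zeta$ is skew-Hermitian,
\begin{equation}\label{cancel}
\sum_jg_{jk}=-2\Re\,(A^*\zeta A)_{kk}=0\qquad(t>0).
\end{equation}
Introduce the energy
\[
E(x)=\sum_{j,k}(d_1-d_k)\int_0^\infty e^{-3\eta t}|A_{jk}(x,t)|^2dt\geq0.
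\]
Apply Lemma \ref{La} with $\gamma=2\eta$, $p=3\eta$ to each term. The
weights do not depend on $j$, so the terms $\wh g_{jk}$ cancel by
(\ref{cancel}), and
\[
E'(x)\leq3\eta\tau E(x)-\sum_{j,k}(d_1-d_k)\tau_{jk}|A_{jk}(x,0)|^2.
\]
Interchange $j$ and $k$ in the last sum and average the two
expressions. Since $|A_{jk}(x,0)|=|A_{kj}(x,0)|$, the sum equals
$\frac12\sum_{j,k}\tau_{jk}^2|A_{jk}(x,0)|^2=\frac12\|\zeta(x)\|^2$.
Thus $E'\leq3\eta\tau E-\frac12\|\zeta\|^2$, and $E\geq0$ yields
\begin{equation}\label{energy}
\int_0^Xe^{-3\eta\tau x}\|\zeta(x)\|^2dx\leq2E(0).
\end{equation}

Suppose that $X<\infty$. Then $\|\zeta\|$ is integrable on $(0,X)$ by
(\ref{energy}). By (\ref{TF}) and (\ref{int}), the function
$n(x)=\sup_{y\leq x}\|A(y)\|_\clb$ satisfies
\[
n(x)\leq e^{\eta\tau X}\Big(\|a\|_\clb+m\int_0^x\|\zeta(y)\|\,n(y)dy\Big).
\]
Gronwall's inequality shows that $n$ is bounded on $[0,X)$, contrary to
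Step 2. Therefore $X=\infty$ and $\zeta$ is a potential. Its continuity
follows from (\ref{int}) by dominated convergence (see Appendix
\ref{Ap2}).

{\bf Step 4: the Weyl function.} For $\Im z<-\eta$ put
\begin{equation}\label{N}
N(x,z)=I_m+\int_0^\infty e^{-izt}A(x,t)dt.
\end{equation}
Lemma \ref{La}, applied to (\ref{ug}) with $\gamma=\eta$ and $p=iz$,
gives
\[
N_x=iz[D,N]-\zeta-\zeta(N-I_m)=iz[D,N]-\zeta N.
\]
So $Ne^{ixzD}$ solves (\ref{sys}), and by (\ref{a}) it equals $\vp(z)$
at $x=0$. Hence $N$ is the function $\clm$ from (\ref{M}). Formula
(\ref{N}) shows that $\clm$ is bounded for $x\leq L$,
$\Im z\leq-2\eta$. For $x\leq L$, $-2\eta<\Im z<-M$, each of the three
factors in (\ref{M}) is bounded, by (\ref{w}) and (\ref{as1}).
\end{proof}

The next theorem contains Theorem 3.2 of \cite{Sa08}, where equality
(\ref{equal}) is asserted for $0<x<l$.

\begin{Tm}\label{BM}
Let $\vp_1$ and $\vp_2$ be analytic for $\Im z<-M$, and let each of
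them satisfy (\ref{as1}) and (\ref{as2}) with its own matrix $\alpha$.
Assume that for some $l>0$ and $c\in\BR$
\begin{equation}\label{close}
\vp_1(z)^{-1}-\vp_2(z)^{-1}=e^{-ilzD}O(z)
\qquad(\Re z=c\,\Im z,\quad\Im z\to-\infty).
\end{equation}
Then each $\vp_r$ $(r=1,2)$ is a Weyl function of a system (\ref{sys}).
Its potential $\zeta_r$ is unique up to a null set and can be chosen
continuous on $(0,\infty)$. With this choice,
\begin{equation}\label{equal}
\zeta_1(x)=\zeta_2(x)\quad{\mathrm{for}}\quad 0<x<l_*,
\qquad l_*:=\frac{d_1}{d_1-d_m}\,l>l.
\end{equation}
\end{Tm}

\begin{proof}
Continuous potentials exist by Theorem \ref{TmEx}. Now let $\zeta_1$,
$\zeta_2$ be any potentials with the Weyl functions $\vp_1$, $\vp_2$.
It suffices to show that $\zeta_1=\zeta_2$ almost everywhere on
$(0,l_*)$, since uniqueness is the case $\vp_1=\vp_2$ with $l$
arbitrary.

Let $w_r$ and $\clm_r$ correspond to $\zeta_r$ and $\vp_r$. Fix
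$x\in(0,l_*)$ and put
\[
P(x,z)=w_1(x,z)w_2(x,z)^{-1}.
\]
By (\ref{w}), $P$ is entire of exponential type in $z$, and
\begin{equation}\label{P}
P(x,\ov z)^*=P(x,z)^{-1},\qquad\det P(x,z)=1.
\end{equation}
In particular, $P$ is unitary for real $z$. For large $z$ on the ray,
(\ref{M}) gives
\begin{equation}\label{Q}
P=\clm_1Q\clm_2^{-1},\qquad
Q(x,z):=e^{ixzD}\vp_1(z)^{-1}\vp_2(z)e^{-ixzD}.
\end{equation}
The functions $\clm_r$ are bounded there, and so are their inverses,
because $\det\clm_r=\det\vp_r\to1$. From (\ref{close}) we get
$\vp_1^{-1}\vp_2-I_m=e^{-ilzD}O(z)$, so that
\[
(Q-I_m)_{jk}=O\big(|z|\,e^{(x\tau_{jk}-ld_j)|\Im z|}\big).
\]
This tends to zero along the ray, since
$x\tau_{jk}/d_j\leq x(1-d_m/d_1)<l$.

Thus $P$ is bounded on the real axis and on the ray $\Re z=c\,\Im z$,
$\Im z\leq0$. This ray divides the lower half-plane into two angles of
opening less than $\pi$, and $P$ is bounded in both by the
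Phragm\'en-Lindel\"of theorem. By (\ref{P}) and Cramer's rule it is
bounded in the upper half-plane as well. By Liouville's theorem,
$P(x,z)=P(x)$ does not depend on $z$.

Differentiating the definition of $P$, we find for each $z$ that
\[
P'=iz[D,P]-\zeta_1P+P\zeta_2
\]
almost everywhere on $(0,l_*)$. Comparison of $z=0$ and $z=1$ gives
$[D,P]=0$, so $P$ is diagonal. Then $P'$ is diagonal, whereas
$P\zeta_2-\zeta_1P$ has zero diagonal. Hence both vanish. Therefore
$P\equiv P(0)=I_m$, and $\zeta_1=\zeta_2$ almost everywhere on
$(0,l_*)$.
\end{proof}

\begin{Rk}\label{Rk}
Condition (\ref{close}) was used only to bound $Q$ on the ray.
Conversely, if $\zeta_1=\zeta_2$ on $(0,x)$, then $P(x,z)=I_m$ and
$Q=\clm_1^{-1}\clm_2$ is bounded there for large $z$. The entries
$Q_{jk}$ with $j\geq k$ are always bounded. So, under (\ref{as1}) and
(\ref{as2}), we have $\zeta_1=\zeta_2$ on $(0,L)$ if and only if on
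the ray
\[
\big(\vp_1(z)^{-1}\vp_2(z)\big)_{jk}=O\big(e^{-x\tau_{jk}|\Im z|}\big)
\quad\mbox{for all }j<k\mbox{ and }0<x<L.
\]
\end{Rk}

\begin{Ee}
Let $E_{1m}$ be the matrix whose only nonzero entry is $1$ in position
$(1,m)$, and let
\[
\vp_1(z)=I_m,\qquad\vp_2(z)=I_m+z^{-2}e^{-ild_1z}E_{1m}.
\]
These functions satisfy (\ref{as1}) and (\ref{as2}) with $\alpha=0$,
and $\vp_1^{-1}-\vp_2^{-1}=e^{-ilzD}z^{-2}E_{1m}$, so (\ref{close})
holds. However, $|Q_{1m}|=|z|^{-2}e^{(x\tau-ld_1)|\Im z|}$ is unbounded
on the ray for $x>l_*$. By Remark \ref{Rk}, the number $l_*$ in
(\ref{equal}) cannot be increased.
\end{Ee}

\appendix

\section{Appendix}\label{Ap1}

\begin{proof}[Proof of Lemma \ref{La}]
Put $v(x,s)=e^{-ps}u(x,s-\delta x)$ and
$q(x,s)=e^{-ps}g(x,s-\delta x)$, so that
$v(x,s)-v(0,s)=\int_0^xq(y,s)dy$. For $0\leq y\leq x$ and any real
$\delta$ we have
\[
e^{-p\delta y}\,\wh g(y)=\int_{\delta y}^\infty q(y,s)ds
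=\int_{\delta x}^\infty q(y,s)ds+\delta\int_y^xq(y,\delta r)dr.
\]
Integrate in $y$ and change the order of integration:
\begin{align*}
\int_0^xe^{-p\delta y}\,\wh g(y)dy
&=\int_{\delta x}^\infty\big(v(x,s)-v(0,s)\big)ds
+\delta\int_0^x\big(v(r,\delta r)-v(0,\delta r)\big)dr\\
&=e^{-p\delta x}\,\wh u(x)-\wh u(0)+\delta\int_0^xe^{-p\delta r}u(r,0)dr.
\end{align*}
This is the integrated form of (\ref{lap}).
\end{proof}

\section{Appendix}\label{Ap2}

Continuity of the potential is needed only to have (\ref{equal}) at
every point rather than almost everywhere.

\begin{proof}[Proof of the continuity of $\zeta$ in Theorem \ref{TmEx}]
Call a function $A(x,t)$ regular if, for each $x$, it is continuous in
$t$ outside the finite set $Z_x=\{\tau_{jk}x:\,1\leq j,k\leq m\}$.
Since $0\in Z_x$, regularity of $A$ implies that of $F(A)$. The $(j,k)$
entry of the right-hand side of (\ref{int}) is
\begin{equation}\label{entry}
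a_{jk}(t+\tau_{jk}x)+\int_0^xF\big(A(y)\big)_{jk}\big(t+\tau_{jk}(x-y)\big)dy.
\end{equation}
Let $A$ be regular and $t+\tau_{jk}x\neq0$. Then $a$ is continuous at
$t+\tau_{jk}x$, and $t+\tau_{jk}(x-y)\in Z_y$ for only finitely many
$y$. By dominated convergence, (\ref{entry}) is jointly continuous at
$(x,t)$. As $-\tau_{jk}x\in Z_x$, the right-hand side of (\ref{int})
preserves regularity.

On each successive interval in Step 2, the solution is obtained by
iterating this right-hand side, starting from zero and keeping fixed
the part already constructed. The iterates converge uniformly on
bounded sets, so the solution is regular. Taking $t=0$, $j\neq k$ and
$x>0$ in (\ref{entry}), we see that
$\zeta_{jk}(x)=\tau_{jk}A_{jk}(x,0)$ is continuous on $(0,\infty)$.
\end{proof}

\end{document}
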